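\documentclass[12pt]{article}
\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{question}[Theorem]{Open question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{\textbf{Classification of entire solutions to a Monge-Amp\`ere obstacle problem with an arbitrary nonlinearity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convex entire solutions of
\[
\det D^2v=f(v)\chi_{\{v>0\}},\quad v\ge 0,
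\]
where $f$ is any positive, locally H\"older continuous function on $(0,\infty)$. No monotonicity or growth condition is imposed. We prove that, up to unimodular affine transformations, there is at most one nontrivial solution with unbounded sublevel sets, and that its level sets are paraboloids. The solutions with bounded sublevel sets are all radial in suitable affine coordinates if and only if $\int_1^\infty t^{n-1}f(t)\ud t=\infty$. For $f(t)=t^q$, this extends the known classification from $0\le q<n$ to the optimal range $-n\le q\le n$.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and let $f:(0,\infty)\to(0,\infty)$ be locally H\"older continuous. This paper concerns convex Aleksandrov solutions of
\begin{equation}\label{eq:main}
\det D^2v=f(v)\chi_{\{v>0\}},\quad v\ge0,\quad\text{in }\R^n.
\end{equation}
The right-hand side is understood to vanish on the coincidence set $K:=\{v=0\}$. For $f\equiv1$, this is the global form of the obstacle problem of Savin \cite{Savin}. Its solutions with bounded $K$ are described by the theorems of J\"orgens \cite{J1,J2}, Calabi \cite{Calabi}, Pogorelov \cite{Pog} and Jin-Xiong \cite{JX}.

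For $f(t)=t^q$ with $0\le q<n$, Jin-Tu-Xiong \cite{JTX} proved that an unbounded coincidence set is a paraboloid, and they asked for a classification when $K$ is bounded and $q>0$. Their question was answered by Mooney-Sen \cite{MS} for $n=2$ and by Jin-Mooney-Sen-Tu-Xiong \cite{JMSTX} in all dimensions: such solutions are radial after an affine transformation. In the plane, \cite{MS} also treats solutions with an isolated minimum when $f$ is comparable to $t^q$ with $-2<q<2$. It is noted in \cite{JMSTX} that the argument there adapts to more general right-hand sides. The proofs in \cite{JTX} and \cite{JMSTX} rescale the solution and rely on compactness of the rescalings, for which the behavior of $f$ under scaling matters.

We show that no such information on $f$ is needed. Let $F(t)=\int_0^tf$, and consider the conditions
\begin{equation}\label{eq:KO}
F(1)<\infty,\qquad \int_1^\infty F^{-\frac1{n+1}}\ud t=\infty.
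\end{equation}
When they hold, define
\begin{equation}\label{eq:alpha}
\alpha(t)=\int_{t_0}^t\big((n+1)F\big)^{-\frac1{n+1}},
\end{equation}
where $t_0=0$ if the integral converges at $0$ (\emph{Case I}), and $t_0=1$ otherwise (\emph{Case II}). In Case I, extend $\alpha^{-1}$ by zero to $(-\infty,0]$. A direct computation shows that
\[
\varpi_f(x',x_n):=\alpha^{-1}\Big(\frac12|x'|^2-x_n\Big)
\]
solves \eqref{eq:main}. Its coincidence set is a paraboloid in Case I and is empty in Case II.

Our first result requires no further hypothesis on $f$. We call an affine map $x\mapsto Ax+b$ unimodular if $|\det A|=1$.

\begin{Theorem}\label{thm:unbounded}
Let $v\not\equiv0$ be a convex solution of \eqref{eq:main}. Suppose that some sublevel set of $v$ is unbounded. Then \eqref{eq:KO} holds, and $v=\varpi_f$ after a unimodular affine transformation.
\end{Theorem}

For the remaining solutions there is a sharp threshold.

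\begin{Theorem}\label{thm:bounded}
Suppose that
\begin{equation}\label{eq:div}
\int_1^\infty t^{n-1}f(t)\ud t=\infty.
\end{equation}
Then every convex solution of \eqref{eq:main} with bounded sublevel sets is radial after a unimodular affine transformation. If \eqref{eq:div} fails, then \eqref{eq:main} has a positive convex solution with bounded sublevel sets that is not radial in any affine coordinates.
\end{Theorem}

Thus, under \eqref{eq:div}, the coincidence set of a nontrivial solution is empty, a point, an ellipsoid or a paraboloid. For powers, the two theorems read as follows.

\begin{Corollary}\label{cor:power}
Let $-n\le q\le n$, and let $v\not\equiv0$ be a convex solution of \eqref{eq:main} with $f(t)=t^q$. After a unimodular affine transformation, one of the following holds:
\begin{enumerate}
\item[(i).] $v$ is radial;
\item[(ii).] $-1<q<n$ and $v=c_{n,q}\max\{\frac12|x'|^2-x_n,0\}^{\frac{n+1}{n-q}}$, where
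\[
c_{n,q}^{\,n-q}=\frac{(n-q)^{n+1}}{(n+1)^n(q+1)};
\]
\item[(iii).] $q=n$ and $v=\exp(\frac12|x'|^2-x_n)$.
\end{enumerate}
The conclusion is false for every $q<-n$.
\end{Corollary}

For $q>n$ there are no nontrivial solutions at all, by D\'iaz-D\'iaz \cite{DD} and Du-Wu-Zheng \cite{DWZ}. So the range in Corollary \ref{cor:power} cannot be enlarged. For $f(t)=e^{-t}$ and for $f(t)=t^q$ with $q<-n-1$, non-radial solutions are already provided by the moment measures of Cordero-Erausquin and Klartag \cite{CK} and of Klartag \cite{Klartag}.

The proof of Theorem \ref{thm:bounded} starts from the monotonicity formula of \cite{MS,JMSTX}. The new step is a two-sided comparison of their monotone quantity with the volume product of the sublevel sets (Lemma \ref{lem:polar}). It identifies the limit at infinity without rescaling the equation. For the affine normal flow, monotonicity of the volume product was proved by Stancu \cite{Stancu}.

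The proof of Theorem \ref{thm:unbounded} does not use the free boundary regularity theory of \cite{JTX}. Its main ingredient is that $\alpha(v)$ is convex in the sense of Proposition \ref{prop:concave}, whatever $f$ is. This means that the level sets, parametrized by $\alpha$, move at least as fast as the affine normal flow and slow down in time. It is an analogue of the Harnack inequalities of Chow \cite{Chow} and Andrews \cite{Andrews}, and we prove it with the envelope method of Alvarez-Lasry-Lions \cite{ALL}. We then bound the speed by a finite difference version of an argument of Tso \cite{Tso}, and show that the speed is constant. The resulting alternative between ellipsoids and paraboloids parallels the classification of ancient affine normal flows by Loftin-Tsui \cite{LT}.

Our arguments use the constraint $v\ge0$, and we leave the following problem open.

\begin{question}
Let $f:\R\to(0,\infty)$ be smooth. If a convex entire solution of $\det D^2v=f(v)$ is unbounded from below, must its level sets be paraboloids?
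\end{question}

The paper is organized as follows. Section \ref{sec:support} rewrites the equation in terms of support functions. Section \ref{sec:bounded} proves the first part of Theorem \ref{thm:bounded}. Sections \ref{sec:convex} and \ref{sec:speed} establish the convexity property and the speed bound, and Section \ref{sec:class} proves Theorem \ref{thm:unbounded}. Section \ref{sec:example} constructs the non-radial solutions.

\section{The support function of the sublevel sets}\label{sec:support}

Throughout, $m=n-1$, $N=n+1$ and $\omega_n=|B_1|$. We write $\M u$ for the Monge-Amp\`ere measure of $u$. For a convex set $\Omega$, we write $h_\Omega$ for its support function, $\Omega^\circ$ for its polar, and $S_\Omega$ for its surface area measure.

We use freely the comparison principle, Aleksandrov's maximum principle, the weak continuity of $\M$, and the concavity of $\det^{1/m}$ on nonnegative $m\times m$ matrices. We also need the following known results. See \cite{Figalli} for (F1)--(F3), and \cite{Schneider} for (F4).
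\begin{itemize}
\item[(F1)] (Caffarelli \cite{C1,C2}) Let $u$ be convex on $\R^n$, with $\M u=g\ud x$ in an open set $U$, where $g$ is positive and locally H\"older. Let $\ell$ be a supporting affine function of $u$ at $x\in U$. Then either $\{u=\ell\}$ has no extreme point in $U$, or $\{u=\ell\}=\{x\}$. In the second case $u$ is $C^2$ with $D^2u>0$ near $x$.
\item[(F2)] If $\M u\le g\ud y$ with $g$ continuous, and a convex $C^2$ function $\varphi$ touches $u$ from below at $y$, then $\det D^2\varphi(y)\le g(y)$. If $0\le u\le H$ and $\M u\ge\lambda\ud y$ on a convex open set $Z\subset\R^d$, then $|Z|\le C(d)\lambda^{-1/2}H^{d/2}$.
\item[(F3)] On a bounded convex domain, the equation $\det D^2Q=\text{const}>0$ with constant boundary values has a convex solution, continuous up to the boundary. It is smooth inside, and satisfies interior estimates for all derivatives. Convex entire solutions of this equation are quadratic \cite{J1,Calabi,Pog}.
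\item[(F4)] For convex bodies, $\frac1n\int h_{\Omega'}\ud S_\Omega\ge|\Omega|^{m/n}|\Omega'|^{1/n}$, with equality for $\Omega'=\Omega$. If $0$ is interior to $\Omega$, then $|\Omega||\Omega^\circ|\ge c(n)$. If $0$ is the Santal\'o point, then $|\Omega||\Omega^\circ|\le\omega_n^2$, with equality only for ellipsoids centered at $0$.
\item[(F5)] If $0$ is interior to a convex body $\Omega$ and $\mathrm{d}S_\Omega=c\,h_\Omega^{-N}\ud\theta$, then $\Omega$ is an ellipsoid centered at $0$. This is the Blaschke-Deicke theorem combined with Caffarelli's regularity theory; see \cite{Petty,CW}.
\end{itemize}

Let $v\not\equiv0$ be a convex solution of \eqref{eq:main}. Its graph contains no line, since otherwise $\M v=0$. Put $t_*=\inf v$ and $\Omega_t=\{v\le t\}$. The sets $\Omega_t$, $t>t_*$, have a common recession cone $\C$, which contains no line. Let
\[
\D=\{\theta\ne0:\ \theta\cdot e<0\text{ for all }e\in\C\setminus\{0\}\},\qquad h(\theta,t)=h_{\Omega_t}(\theta).
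\]
On $\D\times(t_*,\infty)$, the function $h$ is finite, convex in $\theta$, and concave and increasing in $t$.

Where $h$ is $C^2$, set $S=\det(\nabla^2_{\Sn}h+hI)$ on the unit sphere, and extend $S$ to be homogeneous of degree $-N$. Then $S((y,-1),t)=\det D_y^2[h((y,-1),t)]$. For an ellipsoid $\E$ centered at $0$, the corresponding function is
\begin{equation}\label{eq:ell}
(|\E|/\omega_n)^2\,h_\E^{-N}.
\end{equation}

We do not know in advance that $v$ is strictly convex outside $K$, so we single out the exceptional directions
\[
\Nn=\{\theta\neq0:\ \sigma\theta\in\partial v(K)\text{ for some }\sigma>0\}.
\]
The set $\partial v(K)$ has measure zero and is star-shaped about $0$. Hence $|\Nn|=0$.

\begin{Lemma}\label{lem:h}
Let $\theta\in\D$. Then $h_t(\theta,t_*+)=\infty$ if and only if $\theta\notin\Nn$. In that case, for every $t>t_*$, the function $h$ is $C^2$ near $(\theta,t)$, $S(\theta,t)>0$, and
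\begin{equation}\label{eq:h}
-h_{tt}=f(t)\,h_t^{n+2}S,\qquad\text{that is,}\qquad (h_t^{-N})_t=Nf(t)S.
\end{equation}
Moreover, near almost every $x\in\{v>t_*\}$, the function $v$ is $C^2$ with $D^2v>0$, and $Dv(x)\in\D\setminus\Nn$.
\end{Lemma}

\begin{proof}
Suppose that $v(x)>0$ and $p\in\partial v(x)\setminus\partial v(K)$. The corresponding contact set contains no line, so it has an extreme point, and this point lies in $\{v>0\}$. By (F1), $v$ is $C^2$ with $D^2v>0$ near $x$. In particular $Dv$ is an open map near $x$, so $p\in\D$ if $p\ne0$. The set $\{x:v(x)>0,\ \partial v(x)\cap\Nn\neq\emptyset\}$ is, up to a null set, contained in $\{Dv\in\Nn\}$. The latter has zero Monge-Amp\`ere measure, so its intersection with $\{v>0\}$ is Lebesgue null. This gives the last assertion.

Let $\theta\in\D\setminus\Nn$ with $|\theta|=1$. A point of $\Omega_t$ that maximizes $\theta\cdot x$ has a subgradient $w\theta$ with $w>0$, so the previous paragraph applies to it. Near this point, $x\mapsto(Dv/|Dv|,v)$ has a $C^1$ inverse $X$, with $D_\theta h=X$ and $h_t=1/w$, where $w=|Dv(X)|$. The maps $(\theta,t)\mapsto X$ and $(\theta,t)\mapsto w\theta$ have Jacobians $h_tS$ and $w^mw_t$. Therefore $w^mw_t=fh_tS$, which is \eqref{eq:h}.

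If $\sigma\theta\in\partial v(x)$ with $x\in K$ and $\sigma>0$, then $\theta\cdot x\le h(\theta,t)\le\theta\cdot x+t/\sigma$. So $h_t(\theta,0+)\le1/\sigma$. Conversely, suppose that $h_t(\theta,\cdot)\le1/\sigma$, and let $b=h(\theta,t_*+)$. Then $v\ge t_*+\sigma(\theta\cdot x-b)$. The nested compact sets $\Omega_t\cap\{\theta\cdot x\ge b\}$ have a common point $x$. It is a minimum point of $v$, and $\sigma\theta\in\partial v(x)$. If $t_*>0$, then $v\in C^2(\R^n)$ and this is impossible. Hence $t_*=0$ and $\theta\in\Nn$.
\end{proof}

\section{Solutions with bounded sublevel sets}\label{sec:bounded}

In this section $\C=\{0\}$, and the origin is a minimum point of $v$. Integrals with no indicated domain are taken over $\Sn$. Let $w=1/h_t$, and for $t>t_*$ define
\[
r=|\Omega_t|^{1/n},\qquad \rho=|\Omega_t^\circ|^{-1/n},\qquad p=\Big(\frac1n\int w^n\Big)^{1/n},\qquad J=\frac1n\int hw^N.
\]
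By the Brunn-Minkowski inequality, $r$ is concave. We denote its right derivative by $r'$, and set
\[
W=r'p.
\]
By Lemma \ref{lem:h} and the coarea formula, for almost every $t$ we have
\begin{equation}\label{eq:generic}
\mathrm{d}S_{\Omega_t}=S\ud\theta,\qquad (r^n)'=\int\frac Sw,\qquad r^n=\frac1n\int hS.
\end{equation}
For $\theta\notin\Nn$, we have $w(\theta,t_*+)=0$, and \eqref{eq:h} gives
\[
(w^N)_t=NfS,\qquad (w^n)_t=nfS/w,\qquad (hw^N)_t=w^n+NfhS.
\]
Integrating, we obtain
\begin{equation}\label{eq:pJ}
p^n(t)=\int_{t_*}^tf\,(r^n)',\qquad J(t)=\int_{t_*}^t(p^n+Nfr^n)=\int_{t_*}^t\frac{(rp^N)'}{W}.
\end{equation}
Since $\int\theta\ud S_{\Omega_t}=0$, we also have $\int\theta w^N=0$. Thus $J$ does not depend on the choice of origin.

Let $\hat h=h/r$, $\hat w=w/p$ and $\hat S=S/r^m$. By \eqref{eq:generic}, $\frac1n\int\hat w^n=1$ and $\frac1n\int\hat S/\hat w=W$. Put
\[
\Theta=\frac1n\int\Big(\frac{\hat S}{W\hat w^N}-1\Big)^2\hat w^n=\frac1{nW^2}\int\frac{\hat S^2}{\hat w^{n+2}}-1.
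\]
The quantities $r,\rho,p,J,\Theta$ are invariant under unimodular linear maps. For $\Theta$, this is because $h_t^{n+2}S^2$ is homogeneous of degree $-n$ in $\theta$.

The next lemma is the monotonicity formula of \cite{MS,JMSTX}, where the monotone quantity is a multiple of $W^n$. We repeat its short proof, because we need the error term and cannot assume strict convexity.

\begin{Lemma}\label{lem:mono}
For $t_*<s<t$, we have $\displaystyle\log\frac{W(t)}{W(s)}\le-\int_s^t\Theta\,\frac{p'}p$.
\end{Lemma}

\begin{proof}
Suppose that \eqref{eq:generic} holds at $t$ and that $r''(t)$ exists. By (F4),
\[
r(t)^m\big(r(t+\varepsilon)+r(t-\varepsilon)-2r(t)\big)\le\frac1n\int\big(h(\cdot,t+\varepsilon)+h(\cdot,t-\varepsilon)-2h(\cdot,t)\big)S(\cdot,t).
\]
The integrand is nonpositive. Fatou's lemma and \eqref{eq:h} give $r^mr''\le-\frac fn\int S^2w^{-n-2}$. By \eqref{eq:pJ}, this says that $r''/r'\le-(1+\Theta)p'/p$. The lemma follows, since $\log r'$ is nonincreasing and $\log p$ is locally absolutely continuous.
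\end{proof}

\begin{Lemma}\label{lem:polar}
For every $t>t_*$,
\begin{equation}\label{eq:chain}
W\le\frac{rp^N}{J}\le\frac r\rho .
\end{equation}
This remains true if the polar is taken about any interior point of $\Omega_t$. As $t\to\infty$, the three quantities in \eqref{eq:chain} converge to the same limit $W_\infty\in(0,\infty)$.
\end{Lemma}

\begin{proof}
The first inequality follows from \eqref{eq:pJ}, since $W$ is nonincreasing. For the second, recall that $\rho^{-n}=\frac1n\int h^{-n}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
p^n=\frac1n\int(hw^N)^{n/N}(h^{-n})^{1/N}\le J^{n/N}\rho^{-n/N}.
\end{equation}
A second application of H\"older's inequality gives
\[
\rho^{-n}=\frac1n\int\big(h^{-N}w^{-1}\big)^{n/N}(w^n)^{1/N}\le\Big(\frac1n\int h^{-N}h_t\Big)^{n/N}p^{n/N}=\big(\rho^{-N}\rho'p\big)^{n/N}
\]
for almost every $t$. That is, $\rho'\ge1/p$, and hence $r'\le W\rho'$. It follows that
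\[
r(t)-r(s)\le W(s)\big(\rho(t)-\rho(s)\big)\quad\text{for }t>s.
\]
Since $v$ is entire, $r(t)\to\infty$. Therefore $\limsup_{t\to\infty}r/\rho\le W(s)$ for every $s$. Together with \eqref{eq:chain}, this proves the convergence. The limit is positive by (F4).
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:bounded}]
If $p$ were bounded, then $r'\ge W_\infty/p\ge c>0$, and so $(r^n)'\ge ct^{n-1}$ for large $t$. This would contradict \eqref{eq:pJ} and \eqref{eq:div}. Thus $p\to\infty$. By Lemma \ref{lem:mono} and $W_\infty>0$, there are levels $t_k\to\infty$ at which \eqref{eq:generic} holds and $\Theta(t_k)\to0$.

For each $k$, apply a unimodular linear map so that the body $\Omega_{t_k}/r(t_k)$, which has volume one, has diameter at most $C(n)$. The volumes of the polars are bounded by Lemma \ref{lem:polar}, so these bodies contain a fixed ball about the origin. Along a subsequence they converge to a convex body $\Omega_\infty$ with
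\[
|\Omega_\infty|=1,\qquad|\Omega_\infty^\circ|=W_\infty^n.
\]
Let $h_\infty>0$ be its support function.

The function $\Phi(z)=\frac nNz^N+\frac1N-z^n$ is positive on $[0,\infty)\setminus\{1\}$ and tends to infinity with $z$. At $t=t_k$, Lemma \ref{lem:polar} gives
\[
\frac1n\int(W_\infty\hat h)^{-n}\,\Phi(W_\infty\hat h\hat w)=\frac nN\frac{W_\infty J}{rp^N}+\frac1N\Big(\frac{r}{W_\infty\rho}\Big)^n-1\to0.
\]
So $\hat w\to(W_\infty h_\infty)^{-1}$ in measure. Since $\Theta(t_k)\to0$, we get $\hat S\to W_\infty^{-n}h_\infty^{-N}$ in measure. Moreover,
\[
\int\hat h\hat S=n=\int W_\infty^{-n}h_\infty^{-n},
\]
so the convergence holds in $L^1$ by Scheff\'e's lemma. By the weak continuity of surface area measures, $\mathrm{d}S_{\Omega_\infty}=W_\infty^{-n}h_\infty^{-N}\ud\theta$. By (F5), $\Omega_\infty$ is an ellipsoid centered at $0$. Hence $W_\infty=\omega_n^{2/n}$.

Now fix $t>t_*$, and take the polar about the Santal\'o point $c(t)$ of $\Omega_t$. Then
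\[
\omega_n^{2/n}=W_\infty\le W\le\frac{rp^N}J\le\frac r\rho\le\omega_n^{2/n}.
\]
So $\Omega_t$ is an ellipsoid with center $c(t)$, and equality holds in \eqref{eq:holder}. The latter means that
\[
h_t(\theta,t)=\lambda(t)\big(h(\theta,t)-c(t)\cdot\theta\big)\quad\text{for almost every }\theta,
\]
for some $\lambda(t)>0$. The expression in brackets is the even part of $h(\cdot,t)$. Integrating in $t$, we see that the odd part of $h$ is independent of $t$, and that the even part changes only by a scalar factor. The sets $\Omega_t$ are therefore concentric homothetic ellipsoids.
\end{proof}

\section{Unbounded sublevel sets: a convexity property}\label{sec:convex}

In Sections \ref{sec:convex}--\ref{sec:class} we assume that $\C\ne\{0\}$.

\begin{Lemma}\label{lem:cyl}
For all $x\in\R^n$ and $e\in\C\setminus\{0\}$, we have $v(x+se)\to0$ as $s\to\infty$. In particular $t_*=0$. Moreover $F(1)<\infty$, and for each $t>0$ we have $h(\theta,t)\to\infty$ as the unit vector $\theta\in\D$ approaches $\partial\D$.
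\end{Lemma}

\begin{proof}
The function $v$ is nonnegative, and nonincreasing in the direction $e$. So it is bounded on every half-cylinder $B+\R_+e$, where $B$ is a ball. By convexity it is Lipschitz on every such half-cylinder, and thus $\M v(B+\R_+e)<\infty$.

The function $\lim_{s\to\infty}v(x+se)$ is convex in $x$, hence continuous. If it were positive somewhere, we would have $f(v)\ge c>0$ on a half-cylinder, which is impossible.

Next choose $B$ with $\overline B\subset\{v>0\}$. The integral of $f(v)\chi_{\{v>0\}}|\partial_ev|$ over $B+\R_+e$ is finite. Computing it along the lines parallel to $e$ shows that $F(\min_{\overline B}v)<\infty$.

Finally, every nonzero $\theta\in\partial\D$ is orthogonal to some $e\in\C\setminus\{0\}$, and every line parallel to $e$ meets $\Omega_t$. Hence $h(\theta,t)=\infty$, and the last assertion follows by lower semicontinuity.
\end{proof}

Given $e\in\C\setminus\{0\}$ and $\theta_0\in\D$, choose unimodular coordinates in which they are positive multiples of $e_n$ and $-e_n$, respectively. Let
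\[
D=\{y\in\R^m:(y,-1)\in\D\},\qquad\psi(y,t)=h((y,-1),t).
\]
Then $D$ is an open convex set containing $0$, and by Lemma \ref{lem:h},
\begin{equation}\label{eq:psi}
-\psi_{tt}=f(t)\,\psi_t^{n+2}\det D_y^2\psi\quad\text{whenever }(y,-1)\notin\Nn.
\end{equation}
By Lemma \ref{lem:cyl}, $\Omega_t=\{x_n\ge\phi(x',t)\}$, where $\phi$ is finite and convex on $\R^m\times(0,\infty)$. The functions $\phi(\cdot,t)$ and $\psi(\cdot,t)$ are Legendre transforms of each other. Near almost every point, $\phi$ is $C^2$ with $D^2\phi>0$. At such a point, writing $D\phi=(y,-\sigma)$, we have $y\in D$, $\sigma=\psi_t(y,t)$ and
\begin{equation}\label{eq:phi}
\det D^2\phi=f(t)\,\sigma^{n+2}.
\end{equation}
This form of the equation was used by Savin \cite{Savin}.

Although $f$ need not be monotone and the sublevel sets are unbounded, the following comparison principle holds.

\begin{Proposition}\label{prop:CP}
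Let $0\le s<T$. Let $\hat\psi:D\times(s,T]\to\R$ be convex in $y$, and concave and nondecreasing in $t$, with $\hat\psi(\cdot,T)\le\psi(\cdot,T)$. Suppose that for almost every $y\in D$ we have $\hat\psi_t(y,s+)=\infty$, and that for such $y$ and every $t\in(s,T)$ there is a $C^2$ function $\Psi$, convex in $y$, which touches $\hat\psi$ from below at $(y,t)$ and satisfies
\begin{equation}\label{eq:sub}
0<-\Psi_{tt}\le f(t)\,\Psi_t^{n+2}\det D_y^2\Psi\quad\text{at }(y,t).
\end{equation}
Then $\hat\psi\le\psi$ in $D\times(s,T]$.
\end{Proposition}

\begin{proof}
A translation in $x$ adds the same affine function of $y$ to $\psi$ and $\hat\psi$. So we may assume that $\Omega_T\subset\{x_n\ge1\}$ and $B_\delta(2e_n)\subset\Omega_T$ for some $\delta>0$. Fix $b>1$, and let $\T=\operatorname{diag}(b,\dots,b,b^{-n})$. Since
\[
\T^{-1}x=\frac1b\,x+\Big(1-\frac1b\Big)\frac{b^{N}-1}{b-1}\,x_ne_n,
\]
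we have $\T^{-1}\Omega_T+B_{(1-1/b)\delta}\subset\Omega_T$. Hence $v^b:=v\circ\T^{-1}$ has bounded gradient on $\Omega_T$. The functions associated with $v^b$ are
\[
\phi^b(x',t)=b^{-n}\phi(x'/b,t),\qquad\psi^b(y,t)=b^{-n}\psi(b^Ny,t)\quad\text{for }y\in D_b:=b^{-N}D\subset D.
\]
We have $\phi^b(\cdot,T)\le\phi(\cdot,T)$, and $\phi^b$ satisfies \eqref{eq:phi} with $b^2f$ in place of $f$.

For $\sigma>0$, define
\[
\hat H(y,\sigma)=\sup_{s<t\le T}\big(\hat\psi(y,t)-\sigma t\big),\qquad\hat\phi(x',t)=\sup_{y\in D}\big(x'\cdot y-\hat\psi(y,t)\big),
\]
and define $H^b$ from $\psi^b$ in the same way as $\hat H$. The functions $\hat H$ and $H^b$ are finite and convex on $D_b\times(0,\infty)$. Let
\[
G=\{\hat H>H^b\}\subset D_b\times(0,\infty),\qquad E=\{\hat\phi<\phi^b\}\subset\R^m\times(s,T].
\]
Since $\hat\phi(\cdot,t)\ge\phi(\cdot,T)$, every $(x',t)\in E$ satisfies $t<T$ and $(x',\phi^b(x',t))\in\Omega_T$.

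\emph{Step 1.} For almost every $(x',t)\in E$, write $D\phi^b(x',t)=(y,-\sigma)$. Then
\[
H^b(y,\sigma)=x'\cdot y-\sigma t-\phi^b(x',t)<x'\cdot y-\sigma t-\hat\phi(x',t)\le\hat H(y,\sigma),
\]
so $(y,\sigma)\in G$. The vector $(y,-1)/\sigma$ is the gradient of $v^b$ at a point of $\Omega_T$. Thus $(y,\sigma)$ lies in a set $\{|(y,-1)|\le C\sigma\}$, on which $\sigma^{-n-2}$ is integrable. Changing variables by $D\phi^b$, we obtain
\begin{equation}\label{eq:cp1}
\int_Ef(t)\ud x'\ud t<\infty,\qquad b^2\int_Ef(t)\ud x'\ud t\le\int_G\sigma^{-n-2}\ud y\ud\sigma.
\end{equation}

\emph{Step 2.} At almost every $(y,\sigma)\in G$, the function $\hat H$ is twice differentiable and the hypotheses hold at $y$. The supremum defining $\hat H$ is then attained at some $t\in(s,T]$, and $D\hat H(y,\sigma)=(x',-t)$ with $x'\in\partial_y\hat\psi(y,t)$. Therefore
\[
\hat\phi(x',t)=x'\cdot y-\sigma t-\hat H(y,\sigma)<x'\cdot y-\sigma t-H^b(y,\sigma)\le\phi^b(x',t).
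\]
So $(x',t)\in E$, and in particular $t<T$. Let $\Psi$ be as in \eqref{eq:sub}. Then $\Psi_t(y,t)=\sigma$. The local supremum of $\Psi(y_1,t_1)-\sigma_1t_1$ over $t_1$ near $t$ is a $C^2$ function of $(y_1,\sigma_1)$ which touches $\hat H$ from below at $(y,\sigma)$. Its Hessian there is positive definite, with determinant $\det D_y^2\Psi/(-\Psi_{tt})$. Hence
\[
f(t)\det D^2\hat H(y,\sigma)\ge\sigma^{-n-2}.
\]
The map $D\hat H$ is injective on the set where $D^2\hat H>0$, so the area formula gives
\[
\int_G\sigma^{-n-2}\ud y\ud\sigma\le\int_Ef(t)\ud x'\ud t.
\]

Together with \eqref{eq:cp1} and $b>1$, this shows that the open set $G$ is empty. Since $\psi^b$ is concave and increasing in $t$, we conclude that
\[
\hat\psi\le\inf_{\sigma>0}(\hat H+\sigma t)\le\inf_{\sigma>0}(H^b+\sigma t)=\psi^b\quad\text{in }D_b\times(s,T].
\]
Now let $b\to1$.
\end{proof}

For $0\le s<t$, define
\[
\alpha_s(t)=\int_s^t\big(N(F-F(s))\big)^{-1/N}.
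\]
This is finite if $s>0$. Whenever it is finite, $\alpha_s'(s+)=\infty$ and $\alpha_s''=-f\,(\alpha_s')^{n+2}$.

\begin{Lemma}\label{lem:ell}
Let $0\le s<T$, and let $\E$ be an ellipsoid centered at $0$ with $|\E|\ge\omega_n\alpha_s(T)^{N/2}$. If $x_0+2\E\subset\Omega_T$, then $x_0+\E\subset\Omega_s$. Consequently, \eqref{eq:KO} holds.
\end{Lemma}

\begin{proof}
Let $L=\alpha_s(T)$ and
\[
\hat\psi(y,t)=x_0\cdot(y,-1)+\big(1+\alpha_s(t)/L\big)\,h_\E(y,-1).
\]
Then $-\hat\psi_{tt}=f\,\hat\psi_t^{n+2}L^Nh_\E^{-N}$, while $\det D_y^2\hat\psi\ge L^Nh_\E^{-N}$ by \eqref{eq:ell}. Proposition \ref{prop:CP} gives $x_0+\E\subset\Omega_t$ for all $t\in(s,T]$, which is the first assertion.

If $\int_1^\infty F^{-1/N}<\infty$, then $\alpha_s(\infty)<\infty$ for each $s>0$. Every ball lies in some $\Omega_T$, so the first assertion would give $v\le s$ on $\R^n$. This would force $v\equiv0$.
\end{proof}

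Let $\alpha$ be given by \eqref{eq:alpha}. The next result expresses the convexity of $\alpha(v)$ in terms of support functions.

\begin{Proposition}\label{prop:concave}
For every $y\in D$, $\psi(y,t)$ is a concave function of $\alpha(t)$.
\end{Proposition}

\begin{proof}
For $\varepsilon,\delta>0$, let $\tau$ solve
\[
\tau(0)=0,\qquad\tau'(t)=\Big(\varepsilon+N\int_0^tf\ell^m\Big)^{-1/N},\qquad\ell:=1-\delta\tau,
\]
as long as $\ell\ge0$. Since $(\varepsilon+NF)^{-1/N}\le\tau'\le\varepsilon^{-1/N}$, condition \eqref{eq:KO} shows that $\ell$ vanishes at a finite time $T\ge\varepsilon^{1/N}/\delta$. Note that $\tau''=-f\ell^m(\tau')^{n+2}$.

For each $y$, let $\hat\psi(y,\cdot)$ be the concave envelope of $\psi(y,\cdot)$ on $(0,T]$ with respect to the variable $\tau$. It is convex in $y$, being a supremum of convex combinations of the functions $\psi(\cdot,t)$. It is nondecreasing and concave in $t$, and it equals $\psi$ at $t=T$. We check the remaining hypotheses of Proposition \ref{prop:CP}, with $s=0$, at each $y$ with $(y,-1)\notin\Nn$.

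We have $\psi_t(y,0+)=\infty$ and $\tau'(0)<\infty$. So for every $\kappa$, the maximum points of $\psi(y,\cdot)-\kappa\tau$ form a nonempty compact subset of $(0,T]$. In particular $\hat\psi_t(y,0+)=\infty$.

Let $t\in(0,T)$. If $\hat\psi(y,t)=\psi(y,t)$, take $\Psi=\psi$. Otherwise, let $\kappa$ be the slope of $\hat\psi(y,\cdot)$ with respect to $\tau$ at $t$. Then $\psi(y,\cdot)-\kappa\tau$ has maximum points $t_1,t_2$ with $0<t_1<t<t_2\le T$. If $t_i<T$, then $\psi_t=\kappa\tau'$ and $\psi_{tt}\le\kappa\tau''$ at $(y,t_i)$. Hence $\kappa>0$, and \eqref{eq:psi} gives
\begin{equation}\label{eq:ends}
\det D_y^2\psi(y,t_i)\ge\kappa^{-N}\ell(t_i)^m.
\end{equation}
If $t_2=T$, then \eqref{eq:ends} holds as well, because $\ell(T)=0$.

Let $\Psi$ be the function that is affine in $\tau$ and agrees with $\psi$ at the times $t_1$ and $t_2$. It touches $\hat\psi$ from below at $(y,t)$. Since $\ell$ is affine in $\tau$, \eqref{eq:ends} and the concavity of $\det^{1/m}$ give $\det D_y^2\Psi(y,t)\ge\kappa^{-N}\ell(t)^m$. On the other hand,
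\[
-\Psi_{tt}=-\kappa\tau''=f\,\Psi_t^{n+2}\kappa^{-N}\ell^m\quad\text{at }(y,t).
\]
This proves \eqref{eq:sub}.

Thus $\hat\psi=\psi$, that is, $\psi$ is concave in $\tau$ on $(0,T]$. As $\delta\to0$, we have $T\to\infty$ and $\tau(t)\to\int_0^t(\varepsilon+NF)^{-1/N}$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

From now on we use $a=\alpha(t)$ as the time variable. It ranges over $(0,\infty)$ in Case I and over $\R$ in Case II. Write
\[
u_a(y)=\psi(y,t),\qquad\zeta(y,a)=\partial_au_a(y)=(NF(t))^{1/N}\psi_t(y,t).
\]
We call $\zeta$ the speed. By Proposition \ref{prop:concave}, it is nonincreasing in $a$. Hence $\psi_t(y,0+)=\infty$ for every $y\in D$. By Lemma \ref{lem:h}, $\psi$ is $C^2$ and \eqref{eq:psi} holds in all of $D\times(0,\infty)$. Integrating \eqref{eq:psi} gives
\begin{equation}\label{eq:avg}
\zeta(y,a)^{-N}=\frac1{F(t)}\int_0^tf(s)\det D_y^2\psi(y,s)\ud s.
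\end{equation}
The left-hand side is nondecreasing in $t$. Differentiating \eqref{eq:avg}, we therefore get
\begin{equation}\label{eq:harnack}
\det D^2u_a\ge\zeta(\cdot,a)^{-N}.
\end{equation}

In Case I, $K$ has nonempty interior by Lemma \ref{lem:ell} with $s=0$, since $\Omega_T$ contains a half-cylinder. We then set $u_0(y)=\lim_{a\to0}u_a(y)=h_K(y,-1)$. By \eqref{eq:avg}, the measures $\zeta(\cdot,a)^{-N}\ud y$ converge weakly to $\M u_0$ as $a\to0$. By monotonicity,
\begin{equation}\label{eq:fb}
\M u_0\le\zeta(\cdot,a)^{-N}\ud y\quad\text{for all }a>0\qquad\text{(Case I)}.
\end{equation}
In both cases, for $a>0$ we put
\[
\beta_a=\frac{u_a-u_0}a,\qquad\text{so that}\qquad\zeta(\cdot,a)\le\beta_a\le\zeta(\cdot,0+).
\]

\section{The upper bound for the speed}\label{sec:speed}

We need one preliminary lemma for each of the two cases.

\begin{Lemma}\label{lem:I}
Assume Case I. Let $O\subset D$ be open, $L>0$, and let $\varphi\in C^2(O)$ be convex. Suppose that $\bar\beta:=(u_0-\varphi)/L$ is positive and that $\det D^2\varphi\ge\bar\beta^{-N}$ in $O$. Then, for every $a>0$, the function $\beta_a-\bar\beta$ has no positive local maximum in $O$.
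\end{Lemma}

\begin{proof}
Suppose that $y$ is such a maximum point, and let $\eta=\zeta(y,0+)^{-N}\in[0,\infty)$. We have
\[
\frac{Lu_a+a\varphi}{L+a}-u_0=\frac{aL}{L+a}(\beta_a-\bar\beta).
\]
So, up to a constant, $(Lu_a+a\varphi)/(L+a)$ touches $u_0$ from below at $y$. By \eqref{eq:fb} and (F2), its Hessian determinant at $y$ is at most $\eta$. However, $\det D^2u_a(y)\ge\eta$ by \eqref{eq:harnack}, and $\det D^2\varphi(y)>\beta_a(y)^{-N}\ge\eta$. This contradicts the concavity of $\det^{1/m}$.
\end{proof}

\begin{Lemma}\label{lem:II}
Assume Case II. There is a sequence $s_j\to0$ such that, with $A_j=-\alpha(s_j)\to\infty$ and $\alpha_-=\max\{-\alpha,0\}$,
\begin{equation}\label{eq:good}
1\le\frac{\alpha_{s_j}'}{\alpha'}\le\Big(\frac{1+A_j^2}{A_j^2-\alpha_-^2}\Big)^{1/N}\quad\text{on }(s_j,\infty).
\end{equation}
In particular, $A_j\le\alpha_{s_j}(T)\le C(n)A_j$ whenever $0\le\alpha(T)\le A_j$ and $j$ is large.
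\end{Lemma}

\begin{proof}
For $t<1$ we have $|\alpha(t)|\le(NF(t))^{-1/N}$. As $N\ge3$, the positive function $F\cdot(1+\alpha^2)$ tends to $0$ as $t\to0$. So there are $s_j\to0$ such that its minimum over $[s_j,1]$ is attained at $s_j$. Then $F(s_j)/F\le(1+\alpha_-^2)/(1+A_j^2)$ on $[s_j,\infty)$. Since $\alpha_{s_j}'/\alpha'=(1-F(s_j)/F)^{-1/N}$, we obtain \eqref{eq:good}. The last assertion follows by integration.
\end{proof}

Let $\zeta_\infty(y)=\lim_{a\to\infty}\zeta(y,a)=\lim_{a\to\infty}u_a(y)/a$. It is a convex function of $y$.

\begin{Proposition}\label{prop:speed}
We have $\zeta(y,a)\le C(n)\,\zeta_\infty(0)$ for all $y\in D$ and all $a$.
\end{Proposition}

\begin{proof}
After a translation in $x$, we may assume that $u_0\ge0$. Fix $b>\zeta_\infty(0)$. Let $A$ be so large that $u_A(0)\le bA$, and let $\alpha(T)=A$. The constants $c$ and $C$ below depend only on $n$.

\emph{Step 1. A large ellipsoid in $\Omega_T$.} By Lemma \ref{lem:cyl}, the convex set $Z=\{u_A<2bA\}$ is compactly contained in $D$. On $Z$ we have $\zeta(\cdot,A)\le\beta_A\le2b$. By \eqref{eq:harnack} and (F2),
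\[
|Z|\le Cb^{N/2}(bA)^{m/2}.
\]

We claim that $\phi(x',T)\le bA$ for $x'\in bA\,Z^\circ$. Indeed, $x'\cdot y-u_A(y)\le bA$ for $y\in Z$. Any other $y\in D$ has the form $\lambda y_1$ with $y_1\in\partial Z$ and $\lambda\ge1$, and then convexity gives $u_A(y)\ge\lambda bA\ge x'\cdot y$.

The set $Z^\circ$ contains the symmetric body $(Z-Z)^\circ$. By John's lemma, it therefore contains an ellipsoid centered at $0$ of volume at least $c/|Z|$. So there is an ellipsoid $\E'\subset\R^m$, centered at $0$, with
\[
\E'\times[bA,\infty)\subset\Omega_T,\qquad|\E'|\ge cb^{-1}A^{m/2}.
\]
Hence, for any $\Lambda>0$, there is an ellipsoid $\E\subset\R^n$ centered at $0$ such that
\[
x_A+4\E\subset\Omega_T,\qquad x_A:=(1+\Lambda)bA\,e_n,\qquad|\E|\ge c\Lambda A^{N/2}.
\]
We take $\Lambda$ large, depending only on $n$.

\emph{Step 2. Case II.} Take $A=A_j$. Lemmas \ref{lem:ell} and \ref{lem:II} give $x_A\in\Omega_{s_j}$, so $u_{-A}\ge-(1+\Lambda)bA$. By concavity in $a$,
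\[
\zeta(y,a)\le\frac{u_a(y)+(1+\Lambda)bA}{a+A}\quad\text{for }a>-A.
\]
Letting $j\to\infty$, we get $\zeta\le(1+\Lambda)b$.

\emph{Step 3. Case I.} We have $|\E|\ge\omega_nA^{N/2}$, and Lemma \ref{lem:ell} with $s=0$ gives $x_A+2\E\subset K$. Let $\varphi(y)=h_{x_A+\E}(y,-1)$ and $\bar\beta=(u_0-\varphi)/A$. Evaluating support functions at $(y,-1)$, we have
\[
\bar\beta\ge\frac{h_{K-x_A}}{2A}\ge\frac{h_\E}A.
\]
Thus $\det D^2\varphi\ge\bar\beta^{-N}$ by \eqref{eq:ell}.

Fix $a=\alpha(t)>0$, and let $\varepsilon=a/(4A)$. For $x\in\Omega_t$, the point $x_A+(x-x_A)/(1+\varepsilon)$ is the center of an ellipsoid contained in the convex hull of $x$ and $x_A+\E$. The volume of this ellipsoid tends to infinity with $|x|$. By Lemma \ref{lem:ell}, the point belongs to $K$ when $|x|$ is large. Hence, for some $R$,
\[
\Omega_t-x_A\subset(1+\varepsilon)(K-x_A)\cup B_R.
\]
By the last assertion of Lemma \ref{lem:cyl}, $h_{\Omega_t-x_A}\le(1+\varepsilon)h_{K-x_A}$ for $y$ outside a compact subset of $D$. There we have $\beta_a\le h_{K-x_A}/(4A)<\bar\beta$. Lemma \ref{lem:I} now yields, in all of $D$,
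\[
\zeta(\cdot,a)\le\beta_a\le\bar\beta\le\frac{u_0}A+(1+\Lambda)b.
\]
Letting $A\to\infty$, we again get $\zeta\le(1+\Lambda)b$.

In both cases, the proof is completed by letting $b\to\zeta_\infty(0)$.
\end{proof}

\begin{Corollary}\label{cor:speed}
The cone $\C$ is a ray, and $D=\R^m$. There are constants $0<\mu\le M<\infty$ such that
\[
\zeta_\infty\equiv\mu,\qquad\mu\le\zeta\le M=\sup\zeta.
\]
In Case II, $u_a(y)/a\to M$ as $a\to-\infty$, for every $y$.
\end{Corollary}

\begin{proof}
Extend $\zeta_\infty$ to $\D$ so that it is homogeneous of degree one. Proposition \ref{prop:speed} applies to every choice of $e\in\C\setminus\{0\}$ and $\theta_0\in\D$. It shows that $\zeta_\infty>0$ and that
\[
\frac{\zeta_\infty(\theta)}{|\theta\cdot e|}\le C(n)\frac{\zeta_\infty(\theta_0)}{|\theta_0\cdot e|}\quad\text{for all }\theta,\theta_0\in\D.
\]
So for any $e,\tilde e\in\C\setminus\{0\}$, there is $c>0$ such that $|\theta\cdot e|\ge c|\theta\cdot\tilde e|$ on $\D$. This means that $e-c\tilde e\in\C$. Taking $e$ on an extreme ray of $\C$, we find that $\tilde e$ is parallel to $e$. Hence $\C$ is a ray and $D=\R^m$.

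The function $\zeta_\infty$ is convex and bounded on $\R^m$, so it is constant. In Case II, $\lim_{a\to-\infty}\zeta(y,a)=\lim_{a\to-\infty}u_a(y)/a$ is concave and bounded, so it is constant too. It equals $M$ because $\zeta$ is nonincreasing in $a$.
\end{proof}

\section{Classification of solutions with unbounded sublevel sets}\label{sec:class}

It remains to prove that $\mu=M$. After a translation in $x$, we assume that $u_0\ge u_0(0)=0$. The sections $Z_R=\{u_0<R\}$ are bounded, because $u_0\ge u_1-M$. Let $Q_R$ solve
\[
\det D^2Q_R=M^{-N}\quad\text{in }Z_R,\qquad Q_R=R\quad\text{on }\partial Z_R.
\]
By \eqref{eq:harnack}, $\M u_0\ge M^{-N}\ud y$. Hence $0\le u_0\le Q_R\le R$ in $Z_R$.

\begin{Lemma}\label{lem:growth}
We have $\liminf_{R\to\infty}Q_R(0)/R=0$.
\end{Lemma}

\begin{proof}
Suppose that $Q_R(0)\ge\gamma R$ for all large $R$, where $\gamma>0$. Let $L$ be a large number, independent of $R$, and put $\lambda=1+C_1/L$ with $C_1=3N/M$. For $L$ large we have $\lambda\le2$ and
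\begin{equation}\label{eq:lambda}
\lambda^mM^{-N}>(M-2/L)^{-N}.
\end{equation}
On $\overline{Z_R}$, define
\[
\varphi_0=\lambda Q_R-(\lambda-1)R-MLR,\qquad\varphi_1=\lambda u_0-(\lambda-1)R\le u_0.
\]

\emph{Case I.} The function
\[
\bar\beta=\frac{u_0-\varphi_0}{LR}=M+\frac{u_0-Q_R+(\lambda-1)(R-Q_R)}{LR}
\]
is at least $M-1/L$ in $Z_R$, and equals $M\ge\beta_a$ on $\partial Z_R$. By \eqref{eq:lambda} and Lemma \ref{lem:I}, $\zeta(\cdot,a)\le\beta_a\le\bar\beta$ in $Z_R$ for all $a>0$.

Fix $y\in\R^m$ and $k>2/\gamma$. For large $R$, both $y$ and $-ky$ lie in $Z_R$. Convexity then gives $Q_R(0)\le Q_R(y)+R/(k+1)$, so $Q_R(y)\ge\gamma R/2$. Letting $R\to\infty$, we obtain
\[
\zeta(y,a)\le M-\frac1L\Big(\frac\gamma2-\frac{C_1}L\Big)\quad\text{for all }y\text{ and }a.
\]
For $L>2C_1/\gamma$, this contradicts $M=\sup\zeta$.

\emph{Case II.} Let $s=s_j$ be as in Lemma \ref{lem:II}, and define $R$ by $LR=\alpha_s(1)$. Put
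\[
\bar\beta=\frac{\varphi_1-\varphi_0}{LR}=M-\frac{\lambda(Q_R-u_0)}{LR}\in[M-2/L,M],\qquad\Psi(y,t)=\varphi_0(y)+\alpha_s(t)\bar\beta(y).
\]
We claim that $\Psi\le\psi$ on $\overline{Z_R}\times[s,1]$. At $t=1$ we have $\Psi=\varphi_1\le u_0=\psi$. On $\partial Z_R$, using \eqref{eq:good} and $\zeta\le M$,
\[
\Psi=R-M\big(\alpha_s(1)-\alpha_s(t)\big)\le R+M\alpha(t)\le\psi.
\]
The maximum of $\Psi-\psi$ is not attained at $t=s$, where $\Psi_t=\infty$. Suppose that it is attained at an interior point. There $\Psi_t=\psi_t$, $\Psi_{tt}\le\psi_{tt}$ and $D_y^2\Psi\le D_y^2\psi$. Since $\Psi(\cdot,t)$ is a convex combination of $\varphi_0$ and $\varphi_1$, \eqref{eq:lambda} gives $\det D_y^2\Psi>\bar\beta^{-N}$. Hence
\[
-\Psi_{tt}=f\,\Psi_t^{n+2}\bar\beta^{-N}<f\,\psi_t^{n+2}\det D_y^2\psi=-\psi_{tt},
\]
a contradiction. This proves the claim.

Let $k=2C_1/\gamma$, and evaluate the claim at $y=0$ and $\alpha(t)=-kR$. This is allowed for large $L$, because $A_j\ge cLR$. By \eqref{eq:good}, for large $L$ and $j$ we have
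\[
\alpha_s(1)-\alpha_s(t)\le kR\,(1+Ck^2/L^2).
\]
Also $\varphi_1(0)=-C_1R/L$ and $\bar\beta(0)\le M-\gamma/L$. Therefore
\[
\frac{u_{-kR}(0)}R\ge-\frac{C_1}L-k\Big(1+\frac{Ck^2}{L^2}\Big)\Big(M-\frac\gamma L\Big)\ge-kM+\frac{C_1}L-\frac{CMk^3}{L^2}.
\]
As $j\to\infty$, the left-hand side tends to $-kM$, by Corollary \ref{cor:speed}. This is impossible if $L$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Condition \eqref{eq:KO} was proved in Lemmas \ref{lem:cyl} and \ref{lem:ell}. Choose $R_j\to\infty$ with $Q_{R_j}(0)/R_j\to0$. For linear maps $\T_j$ of $\R^m$ with $\det\T_j=R_j^{m/2}$, set
\[
Q_j(y)=\frac{Q_{R_j}(\T_jy)}{R_j},\qquad u_a^j(y)=\frac{u_{R_ja}(\T_jy)}{R_j},\qquad Z_j=\T_j^{-1}Z_{R_j}.
\]
Then $\det D^2Q_j=M^{-N}$ and $Q_j\ge0$ in $Z_j$, $Q_j=1$ on $\partial Z_j$, and $Q_j(0)\to0$. By (F2), the volumes $|Z_j|$ are bounded. By John's lemma, we can choose $\T_j$ so that the diameters of $Z_j$ are bounded. Aleksandrov's maximum principle then gives a ball $B=B_c(0)$ with $2B\subset Z_j$ for all large $j$.

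The functions $u_a^j$ are convex and uniformly bounded in $2B$ for $0\le a\le1$, and they are $M$-Lipschitz in $a$. After passing to a subsequence, $u_a^j\to U_a$ uniformly on $B\times[0,1]$. By (F3), we may also assume that $Q_j\to Q$ smoothly in $B$, with $D^2Q>0$. We have
\[
U_0\le Q,\qquad U_0(0)=Q(0)=0.
\]
For $0<a\le1$, let $g_a=M-(U_a-U_0)/a$. By Corollary \ref{cor:speed}, $g_a\ge0$ and $g_a(0)=M-\mu$.

Let $(Q^{ik})$ be the inverse of $D^2Q$, and let $\mathcal L=Q^{ik}\partial_{ik}$. Since $\det D^2Q$ is constant, $\mathcal L=\partial_i(Q^{ik}\partial_k)$. By \eqref{eq:harnack}, $\det D^2u_a^j\ge\big((u_a^j-u_0^j)/a\big)^{-N}$. We apply the arithmetic-geometric mean inequality and let $j\to\infty$. This gives, in the sense of distributions,
\begin{equation}\label{eq:lin}
\mathcal LU_a\ge m\Big(\frac M{M-g_a}\Big)^{N/m}\ge m+\frac NM\,g_a\quad\text{in }B.
\end{equation}
Letting $a\to0$, we get $\mathcal LU_0\ge m=\mathcal LQ$. The strong maximum principle implies that $U_0\equiv Q$ in $B$. Now \eqref{eq:lin} becomes
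\[
\mathcal Lg_a+\frac N{Ma}\,g_a\le0\quad\text{in }B.
\]
Suppose that $\mu<M$. Then the locally Lipschitz function $g_a$ is positive in $B$, again by the strong maximum principle. Testing with $\xi^2/g_a$, where $0\not\equiv\xi\in C_c^\infty(B)$, we obtain
\[
\frac N{Ma}\int_B\xi^2\le\int_BQ^{ik}\xi_i\xi_k\quad\text{for all }a\in(0,1].
\]
This is absurd as $a\to0$. Hence $\mu=M$.

Thus $\zeta\equiv M$. So $u_a=u_0+Ma$, and $\det D^2u_0=M^{-N}$ in $\R^m$ by \eqref{eq:avg}. By (F3), $u_0(y)=\frac12y\cdot Hy$ for a positive definite matrix $H$ with $\det H=M^{-N}$. Consequently,
\[
\Omega_t=\Big\{x_n\ge\frac12\,x'\cdot H^{-1}x'-M\alpha(t)\Big\}\quad\text{for all }t>0.
\]
The unimodular map $x\mapsto((MH)^{-1/2}x',x_n/M)$ sends these sets to the sublevel sets of $\varpi_f$.
\end{proof}

\section{Non-radial solutions}\label{sec:example}

\begin{proof}[Proof of the second part of Theorem \ref{thm:bounded}]
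Assume that $\int_1^\infty t^{n-1}f<\infty$. For $\Lambda\ge1$, let $\mathcal X$ be the set of convex $\Lambda$-Lipschitz functions $u$ on $\R^n$ that have the symmetries of the cube $[-1,1]^n$ and satisfy $u(0)=1$ and $u(e_1)=2$. This set is nonempty, convex, and compact for locally uniform convergence. The constants $c$ and $C$ below are independent of $\Lambda$.

Let $u\in\mathcal X$. Then $u\ge1$, and $u\le2$ on $P=\{\sum_i|x_i|\le1\}$. Also $u(x)\ge1+\max_i|x_i|$ outside the cube. The function $V(t)=|\{u\le t\}|$ has concave $n$-th root, so $V'(t)\le nV(t)/(t-1)\le Ct^{n-1}$ for $t\ge2$. Hence
\[
c\le\int_{\R^n}f(u)\le C,\qquad\int_{\{u>t\}}f(u)\le C\int_t^\infty s^{n-1}f(s)\ud s\quad\text{for }t\ge2.
\]
It follows that $u\mapsto f(u)$ is continuous from $\mathcal X$ to $L^1(\R^n)$.

By the Brenier-McCann theorem \cite{McCann}, there is a unique convex function $\tilde u$ with $\tilde u(0)=0$ whose gradient pushes $f(u)\ud x/\int f(u)$ forward to the uniform probability measure on the cube. It is $\sqrt n$-Lipschitz. By uniqueness, it has the symmetries of the cube and depends continuously on $u$. Since the target is convex, we have
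\[
\det D^2\tilde u=\frac{2^nf(u)}{\int f(u)}
\]
in the Aleksandrov sense \cite{C3}. On $P$, we have $\det D^2\tilde u\ge c$ and $0\le\tilde u\le\tilde u(e_1)$. So $\tilde u(e_1)\ge c$ by (F2).

Therefore, if $\Lambda$ is large, the map $u\mapsto1+\tilde u/\tilde u(e_1)$ sends $\mathcal X$ continuously into itself. By the Schauder-Tychonoff theorem, it has a fixed point $u$. This function satisfies $\det D^2u=c_0f(u)$ for some $c_0>0$, and so $v(x)=u(c_0^{-1/(2n)}x)$ is a positive solution of \eqref{eq:main} with bounded sublevel sets. The closure of its gradient image is a cube. For a convex function that is radial in some affine coordinates, this closure is an ellipsoid, a point or $\R^n$. Hence $v$ is not such a function.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:power}]
For $f(t)=t^q$, condition \eqref{eq:div} means that $q\ge-n$, and \eqref{eq:KO} means that $-1<q\le n$. If $-1<q<n$, we are in Case I, and
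\[
\alpha(t)=\frac N{n-q}\Big(\frac{q+1}N\Big)^{1/N}t^{\frac{n-q}N}.
\]
If $q=n$, we are in Case II, and $\alpha(t)=\log t$. The corollary now follows from Theorems \ref{thm:unbounded} and \ref{thm:bounded}.
\end{proof}

\end{document}
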